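\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\val}{val}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sh}[1]{#1^{\rightarrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\textsf{LEVEL}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title[The competitive ratio of multi-queue switches]{Lazy balancing and the deterministic competitive ratio of multi-queue switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-queue switch has $m$ queues of capacity $B$ and sends one packet per step.
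An on-line algorithm chooses the queue to be served and tries to maximize throughput.
When $m$ is unrestricted, the best deterministic competitive ratio has been known only for $B\leq2$.
For larger $B$ there was a gap between $e/(e-1)\approx1.582$ and about $17/9\approx 1.889$.
We present a deterministic algorithm that is optimal for every $B$, and we prove that its ratio is $e/(e-1)+\Theta(\log B/B)$.
The same ratio is achieved under arbitrary constraints on the queues served together, and for packets with values that may be sent in any order.
For large buffers this also improves the bounds known for valued FIFO queues and for combined input and output queued switches.
\end{abstract}

\maketitle

\section{Introduction}
Several input ports of a network switch often compete for one output.
Each port keeps its packets in a queue of capacity $B$, and a packet that finds its queue full is lost.
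In every step one packet can be sent, and the queue it comes from has to be chosen without knowledge of future arrivals.
This is the \emph{multi-queue switch} of Azar and Richter~\cite{AR05}, one of the basic models of on-line buffer management (see the survey~\cite{Gol10}).
Every algorithm that accepts and sends packets whenever it can is $2$-competitive.

Let $c_B$ be the best ratio that deterministic algorithms can guarantee for all numbers $m$ of queues.
Azar and Richter showed that $c_1=2$.
Albers and Schmidt~\cite{AS05} proved that $c_2=13/7$ and that $c_B\geq e/(e-1)$ for every $B$.
They also gave an algorithm with ratio about $17/9$ for large $B$.
Azar and Litichevskey~\cite{AL06} obtained the ratio $\frac{e}{e-1}(1+O(\log m/B))$, which is close to the lower bound when $B$ is much larger than $\log m$, but gives no bound on $c_B$.
These are still the deterministic bounds listed in~\cite{AEMV}.
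To our knowledge it has been open whether $c_B$ tends to $e/(e-1)$, or even to anything below $17/9$.

We answer this question following the outline of Kozik and Matecki~\cite{KM14}, in which one system of inequalities links the adversary and the algorithm.
In their on-line matching game a vertex is assigned a whole group of partners, and it gives parts of the group away to later vertices until the groups are balanced.
Both sides of our argument resemble this lazy approach.
Our adversary assigns a time step to a group of packets, and divides it among them only after it has seen the reaction of the algorithm.
Our explicit algorithm spreads each transmission over a group of packets and a \emph{reservoir}.
When a new packet arrives, the reservoir gives part of its content away until the two are balanced.
All this takes place inside one queue, so the resulting bound does not depend on $m$.

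\subsection{Related work}
The view of a queue as a window of its $B$ latest packets, to which a fractional water-level algorithm is applied, is due to Azar and Litichevskey~\cite{AL06}.
Their $\log m$ term comes from rounding the fractional solution.
Balancing with integer levels goes back to $b$-matching~\cite{KP00}, and the division of gain between time steps and packets follows the primal-dual method of~\cite{BJN07}.
Values are treated one threshold at a time, as in matching with free disposal~\cite{FKMMP,DHKMY}.
Serving a feasible set of maximum weight is the rule of~\cite{TE92}.
The lower bound $e/(e-1)$ holds for randomized algorithms as well~\cite{Bie}.

For multi-queue switches with FIFO queues and arbitrary packet values, the best ratio we know of is $3$~\cite{AR04}.
For combined input and output queued (CIOQ) switches with unit packets it is $2$ for speedup one and $3$ for general speedup~\cite{KR06,AEW18}.

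\subsection{Problem definition}\label{sec:def}
Our algorithm works in the following general model.
There are $m$ queues of capacity $B$, initially empty. Each step has two phases.
\begin{enumerate}
\item Adversary presents packets one by one, each with a queue and a positive value.
After each arrival Scheduler may discard packets, and must leave at most $B$ in every queue.
\item Adversary presents a nonempty family $\mathcal F$ of sets of queues.
Scheduler picks $S\in\mathcal F$ and sends at most one packet, of its choice, from each queue in $S$.
\end{enumerate}
Finitely many packets arrive in total, and every queue belongs to a member of $\mathcal F$ in infinitely many steps.
The gain is the total value of the packets sent.
An algorithm is \emph{$c$-competitive} if on every input the optimal off-line gain $\OPT$ is at most $c$ times its own gain.

In the \emph{basic switch} all values are $1$ and $\mathcal F$ consists of the singletons.
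Formally, $c_B$ is the supremum over $m$ of the infimum of the ratios of deterministic algorithms for the basic switch.

\subsection{Main results}
Our first result is that a single algorithm, described in Section~\ref{sec:alg}, is optimal and needs no assumption on values or families.

\begin{theorem}\label{thm:opt}
For every $B$ the deterministic algorithm \Alg{} is $c_B$-competitive in the general model, for every number of queues.
\end{theorem}

Both halves of the proof rest on a system of inequalities about a single queue.
A \emph{state} is a pair $(\ell,a)$ with $\ell\in\{0,\ldots,B\}$ and $a\in[0,1]^B$.
Think of $\ell$ as the length of the queue and of $a_j$ as the \emph{price} of the $j$-th latest packet that arrived at it, accepted or not.
Write
\[
\sh a=(0,a_1,\ldots,a_{B-1}),\qquad (a\vee\gamma)_j=\max(a_j,\gamma).
\]
A \emph{solution for $c$} assigns to every state a real number $K(\ell,a)$ and a number $\gamma=\gamma(\ell,a)\in[0,1]$ so that
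\begin{align}
K(\ell,a)&\geq a_B+K(\min(\ell+1,B),\sh a),\label{eq:arr}\\
K(\ell,a)&\geq K(\ell,a\vee\gamma),\label{eq:raise}\\
K(\ell,a)&\geq K(\ell-1,a\vee\gamma)-(c-1+\gamma)&&\text{if }\ell\geq1,\label{eq:serve}\\
\gamma&=1&&\text{if }\ell=0.\label{eq:empty}
\end{align}
Here $K$ is the budget of the queue.
The queue pays the price of each packet that leaves the window, and it earns $c-1+\gamma$ when it is served.

In Section~\ref{sec:worst} we show that the system has a solution for $c_B$.
In Section~\ref{sec:alg} we turn any solution for $c$ into a $c$-competitive algorithm.
Hence $c_B$ is the least $c$ for which the system is solvable.
Section~\ref{sec:ratio} estimates this number.

\begin{theorem}\label{thm:ratio}
As $B\to\infty$,
\[
c_B=\frac{e}{e-1}+\Theta\Big(\frac{\log B}{B}\Big).
\]
Moreover, $c_B<1.88$ for $B\geq6$, $c_B<1.70$ for $B\geq20$, and $c_B<1.62$ for $B\geq100$.
\end{theorem}

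The optimal solution is obtained as a limit, and we do not claim that it can be computed efficiently.
The upper bounds in Theorem~\ref{thm:ratio} come from explicit solutions.

\begin{cor}\label{cor:other}
\begin{enumerate}
\item[(i)] Multi-queue switches with preemptive FIFO queues and arbitrary values admit a deterministic $\sqrt3\,c_B$-competitive algorithm.
This is below $3$ for $B\geq20$ and tends to a limit below $2.741$.
\item[(ii)] CIOQ switches with unit packets and input queues of capacity $B$ admit a deterministic $(1+c_B)$-competitive algorithm, for any speedup and any output capacity.
For speedup one the best deterministic ratio, over all numbers of ports, is exactly $c_B$.
\end{enumerate}
\end{cor}

\section{Worst case scenario for an on-line algorithm}\label{sec:worst}

Fix $c\geq1$. We define functions $K_h$ on $\mathbb R\times[0,1]^B$ by $K_0=0$ and $K_{h+1}=\max(A_h,E_h,S_h)$, where
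\begin{align*}
A_h(\ell,a)&=a_B+K_h(\min(\ell+1,B),\sh a),\\
E_h(\ell,a)&=K_h(0,\one)-c\ell,\\
S_h(\ell,a)&=\min_{\gamma\in[0,1]}\max\big\{K_h(\ell,a\vee\gamma),\ K_h(\ell-1,a\vee\gamma)-(c-1+\gamma)\big\}.
\end{align*}
By induction, each of these functions is
\begin{itemize}
\item nonincreasing and $c$-Lipschitz in $\ell$,
\item nondecreasing and $1$-Lipschitz in every $a_j$,
\item jointly convex in $(\ell,a)$.
\end{itemize}
For convexity we use the two monotonicity properties, the concavity of $\min(\ell+1,B)$, the convexity of $(a,\gamma)\mapsto a\vee\gamma$, and the fact that minimizing over one variable preserves convexity.
Also $K_1\geq K_0$, so $K_{h+1}\geq K_h$ for all $h$.

For a continuous function $f$ on $[0,1]^B$ and a nonnegative vector $T$ put
\[
\val(f,T)=\min_{a\in[0,1]^B}\Big(f(a)+\sum_j T_j(1-a_j)\Big).
\]

\begin{claim}\label{cl:split}
Let $f_1,\ldots,f_r$ be continuous and convex.
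\begin{enumerate}
\item[(a)] There is a probability vector $\lambda$ with $\val(\max_i f_i,T)=\val(\sum_i\lambda_if_i,T)$.
\item[(b)] If the $f_i$ are nondecreasing, then $T$ is a sum of nonnegative vectors $T^i$ with $\val(\sum_if_i,T)\leq\sum_i\val(f_i,T^i)$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) is the minimax theorem for continuous convex-concave functions on compact convex sets.
By the same theorem, the maximum of $\sum_i\val(f_i,T^i)$ over all decompositions of $T$ equals
\[
\min_{a^1,\ldots,a^r}\Big(\sum_if_i(a^i)+\sum_jT_j\big(1-\min_i a^i_j\big)\Big).
\]
Replacing every $a^i$ by the coordinatewise minimum of $a^1,\ldots,a^r$ does not increase this expression. This gives (b).
\end{proof}

\begin{prop}\label{prop:adv}
If $c\geq c_B$, then $K_H(0,\one)\leq(c+1)B$ for every $H$.
\end{prop}
\begin{proof}
Fix $H$ and a large $m$, and take a $(c+1/m)$-competitive algorithm $\mathcal A$ for the basic switch with $m$ queues.
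We may assume that $\mathcal A$ discards a packet only on overflow and is idle only when all queues are empty.
Indeed, an algorithm which behaves in this way, and serves the same queue as $\mathcal A$ whenever it can, sends at least as many packets.
We pretend that every queue received $B$ dummy packets before the game.

Adversary keeps the queues partitioned into \emph{cohorts}.
A cohort consists of $n$ queues that have the same length $\ell$ under $\mathcal A$.
It has a \emph{depth} $h$ and a vector $T$.
The number $T_j$ is an amount of past steps, possibly fractional, reserved for the $j$-th latest packets of these queues.
Adversary maintains the following:
\begin{itemize}
\item[($\star$)] every step is reserved to a total extent of at most one, and only for packets that were among the $B$ latest of their queues in that step.
\end{itemize}
The \emph{worth} of the cohort is $\val(nK_h(\ell,\cdot),T)$.
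Initially there is one cohort, of depth $H+1$ and with $T=0$.
Since $K_{H+1}\geq E_H$, its worth is at least $mK_H(0,\one)$.

Consider a cohort of depth $h+1$.
By Claim~\ref{cl:split}, its queues and its vector can be split into three parts so that the total worth does not decrease when the parts are evaluated with $A_h$, $E_h$ and $S_h$, respectively, in place of $K_{h+1}$.
If $\ell=0$, then the choice $\gamma=1$ shows that $S_h\leq E_h$, and we do not use the third part.
Each part is now turned into cohorts of depth $h$.
Below, $n$ and $T$ refer to the part.

\smallskip
\textbf{Arrival.}
Adversary at once presents one packet to each of the $n$ queues.
The packets that were $B$-th latest leave the window.
We spread $\min(n,T_B)$ of their reserved steps evenly over them and \emph{credit} Adversary with this amount.
The new cohort has the vector $(0,T_1,\ldots,T_{B-1})$.
Its worth plus the credit equals $\val(nA_h(\ell,\cdot),T)$.

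\smallskip
\textbf{Emptying.}
Adversary waits until $\mathcal A$ has sent all $n\ell$ packets of the part.
Then it waits for $Bn$ steps in which $\mathcal A$ is idle and which are not used by another part, and adds $n$ of them to each $T_j$.
As $K_h$ is $1$-Lipschitz in each $a_j$, the new cohort has worth $nK_h(0,\one)$.
This equals $\val(nE_h(\ell,\cdot),T)+cn\ell$.

\smallskip
\textbf{Service.}
Taking $\gamma=\min_ja_j$ gives
\[
S_h(\ell,a)\leq\max\Big\{K_h(\ell,a),\ \max_j\big(K_h(\ell-1,a)-c+1-a_j\big)\Big\}.
\]
By Claim~\ref{cl:split}(a) there are $\lambda_1,\ldots,\lambda_B\geq0$ with sum $p\leq1$ such that
\[
\val(nS_h(\ell,\cdot),T)\leq\val(f,T+n\lambda)-cpn,
\]
where $f=(1-p)nK_h(\ell,\cdot)+pnK_h(\ell-1,\cdot)$.
Adversary waits until $\mathcal A$ has sent $pn$ packets from the part, and adds $\lambda_jn$ of these steps to $T_j$.
The new lengths $\ell_q$ are integers, at most $\ell$, with average $\ell-p$.
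Convexity in $\ell$ gives $\sum_qK_h(\ell_q,\cdot)\geq f$.
Adversary groups the queues by their lengths and divides $T+n\lambda$ among the groups by Claim~\ref{cl:split}(b).

\smallskip
Different parts are processed concurrently, and cohorts of depth $0$ are left alone.
The process ends: as long as no packet arrives, $\mathcal A$ empties all queues and then stays idle, so some wait is completed.
The number of cohorts is bounded in terms of $H$ and $B$.
Therefore rounding the sizes of the parts and the numbers $pn$ to integers causes a total error of $O(1)$, with a constant independent of $m$.

Let $\Gamma$ be the total credit, and let $\Sigma$ be the number of packets that $\mathcal A$ sends from waiting parts.
None of the three operations decreases the total worth plus $\Gamma-c\Sigma$, and a cohort of depth $0$ has worth $0$. Hence
\[
\Gamma-c\Sigma\geq mK_H(0,\one)-O(1).
\]

By ($\star$), the credits form a fractional matching of size $\Gamma$ between packets and steps, in which a packet is matched only to steps when it is among the $B$ latest of its queue.
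So there is an integral matching of this kind with at least $\Gamma-mB$ real packets.
An off-line algorithm can accept exactly these packets and send them in their steps. Thus $\OPT\geq\Gamma-mB$.
On the other hand, $\mathcal A$ sends at most $\Sigma+mB$ packets, and at most $m(H+1)$ packets arrive.
So $\OPT\leq c(\Sigma+mB)+H+1$.
Together, $mK_H(0,\one)\leq(c+1)mB+O(1)$, and we let $m\to\infty$.
\end{proof}

\begin{prop}\label{prop:exists}
The system \eqref{eq:arr}--\eqref{eq:empty} has a solution for $c=c_B$.
\end{prop}
\begin{proof}
For every state $K_h(\ell,a)\leq K_h(0,\one)\leq(c+1)B$, so the increasing limit $K=\lim_hK_h$ is finite.
The inequality $K_{h+1}\geq A_h$ gives~\eqref{eq:arr}.
For $\ell=0$ we take $\gamma=1$, and $K_{h+1}\geq E_h$ gives~\eqref{eq:raise}.
For $\ell\geq1$ consider the set of all $\gamma\in[0,1]$ with
\[
\max\big\{K_h(\ell,a\vee\gamma),\ K_h(\ell-1,a\vee\gamma)-(c-1+\gamma)\big\}\leq K(\ell,a).
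\]
It is closed, it is nonempty because $S_h\leq K$, and it decreases with $h$.
A common point of these sets satisfies \eqref{eq:raise} and~\eqref{eq:serve}.
\end{proof}

\section{The best scheduling algorithm}\label{sec:alg}

Fix a solution for $c$.
For every queue $q$ and every threshold $\theta>0$ the algorithm \Alg{} keeps a state, initially $(0,\one)$.
The state is constant in $\theta$ between consecutive packet values, so only finitely many states are stored.

\medskip
\noindent\textbf{When a packet of value $v$ arrives at $q$:}
\begin{enumerate}
\item store it, and if $q$ overflows, discard a packet of least value;
\item for every $\theta\leq v$ change the state $(\ell,a)$ of $(q,\theta)$ to $(\min(\ell+1,B),\sh a)$.
\end{enumerate}
\textbf{When the family $\mathcal F$ is presented:}
\begin{enumerate}
\item for every $(q,\theta)$ with state $(\ell,a)$, put $\gamma_{q,\theta}=\gamma(\ell,a)$ and replace $a$ by $a\vee\gamma_{q,\theta}$;
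\item pick $S\in\mathcal F$ maximizing $\sum_{q\in S}\int_0^\infty(1-\gamma_{q,\theta})\,d\theta$, breaking ties in favor of a set that contains a nonempty queue;
\item from every nonempty $q\in S$ send a packet of greatest value, and decrease by one every positive $\ell$ in the states of $q$.
\end{enumerate}
\medskip

At all times the number $\ell$ in the state of $(q,\theta)$ is the number of packets of value at least $\theta$ stored in $q$.

\begin{prop}\label{prop:alg}
\Alg{} is $c$-competitive in the general model.
\end{prop}
\begin{proof}
By~\eqref{eq:empty} and the tie-breaking rule, a packet is sent whenever some member of $\mathcal F$ contains a nonempty queue.
So eventually all queues are empty and all states return to $(0,\one)$.

Let $S_t$ and $S^*_t$ be the sets picked in step $t$ by \Alg{} and by an optimal off-line algorithm.
Fix $(q,\theta)$ and consider only the packets of value at least $\theta$ that arrive at $q$.
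Let $\gamma_t$ be the value of $\gamma_{q,\theta}$ in step $t$.
Let $I$ and $I^*$ be the sets of steps in which \Alg{} and the off-line algorithm send such a packet.
The price of a packet never decreases while it is in the window.
Its \emph{final price} is the one it has when it leaves the window, or $1$ if it never leaves.
Let $P$ be the sum of the final prices.

\begin{claim}\label{cl:pay}
$P\leq\sum_{t\in I}(c-1+\gamma_t)$.
\end{claim}
\begin{proof}
Add up \eqref{eq:arr} over the arrivals, \eqref{eq:serve} over the steps in $I$, and \eqref{eq:raise} over the other steps.
The first and the last state are equal, so the terms with $K$ cancel.
Hence the sum of the entries $a_B$ shifted out is at most $\sum_{t\in I}(c-1+\gamma_t)$.
That sum equals $P$, because the first and the last window both have total price $B$.
\end{proof}

\begin{claim}\label{cl:cover}
$\sum_{t\in I^*}\gamma_t\leq P$.
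\end{claim}
\begin{proof}
Consider an auxiliary queue of capacity $B$ which accepts all these packets, discards the oldest one on overflow, and sends the oldest one in each step of $I^*$.
By induction it holds at least as many of them as the off-line queue, so it is nonempty in those steps.
It always holds the latest arrivals.
The packet it sends in step $t$ is therefore in the window, and has final price at least $\gamma_t$.
Different steps give different packets.
\end{proof}

If $q\in S_t$ and $t\notin I$, then $\gamma_t=1$ by~\eqref{eq:empty}.
With the two claims this gives
\[
|I^*|\leq\sum_{t:\,q\in S_t^*}(1-\gamma_t)+\sum_{t\in I}(c-1+\gamma_t)
=\sum_{t:\,q\in S_t^*}(1-\gamma_t)-\sum_{t:\,q\in S_t}(1-\gamma_t)+c|I|.
\]
Integrate over $\theta$ and sum over $q$.
The left side becomes $\OPT$, and the last term becomes $c$ times the gain of \Alg{}.
The remaining difference is nonpositive by the choice of $S_t$.
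\end{proof}

Propositions~\ref{prop:exists} and~\ref{prop:alg} prove Theorem~\ref{thm:opt}.

\begin{proof}[Proof of Corollary~\ref{cor:other}]
(i) We follow the reduction of~\cite{AR05}.
Englert and Westermann~\cite{EW09} proved that a deterministic preemptive policy, which handles arrivals one at a time, is $\sqrt3$-competitive for a single FIFO queue with arbitrary values.
Run this policy in each queue.
Serve the queue chosen by a simulated copy of \Alg{} that ignores the FIFO order.
When all simulated queues are empty, break the tie in favor of a nonempty real queue.

Merge the arrivals between consecutive services of a queue $q$ into one step. This gives a single-queue instance.
The packets that \Alg{} sends from $q$ form a feasible solution of it, since sending them in order of arrival needs no more space.
So the real queue gains at least a $1/\sqrt3$ fraction of their value.
Finally, the FIFO requirement cannot increase $\OPT$.

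(ii) In a CIOQ switch there is an input queue for every input-output pair and an output queue, of capacity $B'$ say, for every output.
In each step packets arrive, then several \emph{cycles} take place, and then every nonempty output queue sends a packet.
The number of cycles is the speedup.
A cycle moves packets from input queues to output queues along a matching of inputs to outputs.

Run \Alg{} on the input queues, treating each cycle as a step in which $\mathcal F$ consists of the matchings that avoid full output queues.
All moved packets are eventually sent. Let $G$ be their number.
We may assume that the off-line algorithm also sends all packets it moves.
Call an off-line move \emph{blocked} if our queue at that output is full at the start of that cycle.
The other moves form a feasible schedule in the general model, so there are at most $c_BG$ of them.

To count blocked moves, fix an output and a maximal interval of steps in which we send from it.
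Let $s$ be its first step, and let $t$ be its last step with a blocked move to this output, if there is one.
In steps $s,\ldots,t$ the off-line algorithm moves at most $t-s+B'$ packets to the output.
We send at least that many in the interval, since our queue is full in step $t$.
Every blocked move lies in such an interval, so there are at most $G$ of them.

For speedup one no move is blocked.
Conversely, if only one output is used, such a switch is the basic switch.
\end{proof}

\section{Competitiveness of \Alg{}}\label{sec:ratio}

\subsection{The reservoir}
Fix $x>0$ and put $L=\ln(1+1/x)$, so that $1+x=1/(1-e^{-L})$.
Let $R$ be an increasing, continuously differentiable function on $[0,1]$ with $R(0)=0$.
We think of $R(\gamma)$ as the amount of water in a reservoir filled to level $\gamma$.
Define
\[
\varphi(u)=\int_u^1\frac{ds}{x+s},\qquad\psi(u)=\int_u^1\frac{R'(s)+1}{x+s}\,ds .
\]

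\begin{prop}\label{prop:res}
Suppose that
\begin{align}
&BL+\psi(0)\leq B,\label{eq:full}\\
&\varphi(u)+\psi(u)-\psi(\gamma)\leq1\quad\text{whenever } 0\leq u\leq\gamma\leq1 \text{ and } u+R(u)=R(\gamma).\label{eq:spill}
\end{align}
Then the system has a solution for $c=1+x$.
\end{prop}
\begin{proof}
A \emph{profile} is a vector $b$ with $0\leq b_1\leq\ldots\leq b_B\leq1$. Its \emph{volume} and \emph{deficit} are
\[
V(b)=\sum_jb_j+R(b_1),\qquad D(b)=\sum_j\varphi(b_j)+\psi(b_1).
\]
The deficit vanishes only for $b=\one$, and it is at most $B$ by~\eqref{eq:full}.
Let $K(\ell,a)$ be the least volume of a profile $b\geq a$ with $D(b)\leq\ell$.
Fix such a profile of least volume and put $\gamma=b_1$.
Then \eqref{eq:empty} holds, and so does~\eqref{eq:raise}, since $b\geq a\vee\gamma$.

For~\eqref{eq:arr}, let the reservoir share its water with the new packet.
That is, take $u$ with $u+R(u)=R(\gamma)$ and put $b'=(u,b_1,\ldots,b_{B-1})$.
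This is a profile with $b'\geq\sh a$ and $V(b')=V(b)-b_B\leq V(b)-a_B$.
By~\eqref{eq:spill} we have $D(b')\leq D(b)+1$, hence $D(b')\leq\min(\ell+1,B)$.

For~\eqref{eq:serve}, pour in $x+\gamma$ units of water.
That is, take the largest $\gamma'\in[\gamma,1]$ for which $b'=b\vee\gamma'$ has volume at most $V(b)+x+\gamma$.
It remains to check that $D(b')\leq\ell-1$.
If $\gamma'=1$, then $D(b')=0$.
Otherwise, with $n(s)=|\{j:b_j\leq s\}|$, we have $\int_\gamma^{\gamma'}(n(s)+R'(s))\,ds=x+\gamma$, and so
\[
D(b)-D(b')=\int_\gamma^{\gamma'}\frac{n(s)+R'(s)+1}{x+s}\,ds\geq\frac{(x+\gamma)+(\gamma'-\gamma)}{x+\gamma'}=1.\qedhere
\]
\end{proof}

There is no need to solve the minimization defining $K$.
One can store the profile $b$ and update it by the two operations above.
The proof of Proposition~\ref{prop:alg} then applies with $V(b)$ in place of $K$.

\subsection{Upper bound}\label{sec:upper}
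Take
\[
R(s)=4\ln(1+s\sqrt B),\qquad L=1-\frac{1+7\ln(1+\sqrt B)}{B},
\]
where $B$ is large enough that $L\geq0.9$.
Then $x>1/(e-1)>4/7$.
So $\psi(0)\leq L+R(1)/x\leq1+7\ln(1+\sqrt B)$, which is~\eqref{eq:full}.

Let $u$ and $\gamma$ be as in~\eqref{eq:spill}, and put $\delta=1/\sqrt B$. Then
\[
\gamma-u=(u+\delta)(e^{u/4}-1)\leq0.3\,u(u+\delta)\leq0.45\,u^2+0.15/B .
\]
By concavity $\ln(1+s/x)\geq Ls$ on $[0,1]$, so
\[
(x+u)\ln(1+u/x)=u+\int_0^u\ln(1+s/x)\,ds\geq u+0.45\,u^2\geq\gamma-0.15/B .
\]
Therefore
\[
\psi(u)-\psi(\gamma)\leq\frac{R(\gamma)-R(u)+\gamma-u}{x+u}=\frac{\gamma}{x+u}\leq\ln(1+u/x)+\frac1B .
\]
As $\varphi(u)=L-\ln(1+u/x)$ and $L+1/B\leq1$, condition~\eqref{eq:spill} follows. Hence
\begin{equation}\label{eq:upper}
c_B\leq\frac1{1-e^{-L}}=\frac e{e-1}+O\Big(\frac{\log B}B\Big).
\end{equation}

For small buffers take $R(s)=\kappa s$ with $\kappa>0$.
Then \eqref{eq:full} reads $L\leq B/(B+\kappa+1)$.
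In~\eqref{eq:spill} we have $\gamma=u(\kappa+1)/\kappa$, and with $y=u/x$ the left side is
\[
L+(\kappa+1)\ln\Big(1+\frac{\kappa+1}\kappa\,y\Big)-(\kappa+2)\ln(1+y).
\]
This is largest at $y=1/(\kappa+1)$. So $c_B\leq1/(1-e^{-L})$ whenever
\[
0<L\leq\min\Big\{\frac B{B+\kappa+1},\ 1-(\kappa+1)\ln\frac{\kappa+1}{\kappa}+(\kappa+2)\ln\frac{\kappa+2}{\kappa+1}\Big\}.
\]
The following choices give the numerical bounds of Theorem~\ref{thm:ratio}.
\[
\begin{array}{c|ccc}
&B\geq6&B\geq20&B\geq100\\\hline
\kappa&3/4&3/2&3\\
L&19/25&8/9&25/26\\
1/(1-e^{-L})&1.878\ldots&1.698\ldots&1.618\ldots
\end{array}
\]

\subsection{Lower bound}
We now show that the logarithm cannot be avoided.

\begin{prop}\label{prop:lower}
Let $B\geq4$ and $k=\lfloor\sqrt B\rfloor$. If the system has a solution for $c\geq1$, then
\[
\frac1c\leq1-\frac1e-\frac{\ln k}{90B}.
\]
\end{prop}
\begin{proof}
Put $\omega=1/e$ and $\varepsilon=c(1-\omega)-1$, and let
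\[
X=B+K(B,\zero),\qquad Y=K(0,\one).
\]
Applying \eqref{eq:arr} $B$ times gives the first inequality below.
Applying \eqref{eq:serve} $\ell$ times, and then \eqref{eq:empty} and~\eqref{eq:raise}, gives the second:
\begin{equation}\label{eq:ends}
K(\ell,a)+\sum_j(1-a_j)\geq X,\qquad K(\ell,a)+c\ell\geq Y .
\end{equation}

We run a random process on states.
It also carries a \emph{weight} $w\in[0,1]$ and \emph{peaks} $W_1,\ldots,W_B\in[\omega,1]\cup\{\infty\}$, all at least $w$.
A finite $W_j$ is the largest weight seen since the arrival of the $j$-th latest packet.
Let $g(W)=\int_W^1(1-s)s^{-2}\,ds$ and $g(\infty)=0$, and note that $\omega(1+g(\omega))=1-\omega$.
We follow the quantity
\[
\Psi=K(\ell,a)+cw\Big(\ell+\sum_jg(W_j)\Big)+\sum_j\Big(1-\frac w{W_j}\Big)(1-a_j).
\]
By~\eqref{eq:ends}, $\Psi\geq X$ when $w=0$, and $\Psi\geq Y$ when $w=1$.
The process has two kinds of moves.

An \emph{arrival} is made only when $w=\omega$ and $W_B=\infty$.
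The state becomes $(\min(\ell+1,B),\sh a)$ and the peaks become $(\omega,W_1,\ldots,W_{B-1})$.
By~\eqref{eq:arr}, this increases $\Psi$ by at most $-1+c\omega(1+g(\omega))=\varepsilon$.

A \emph{bet} with \emph{fallback} $w^-<w$ is made only when $w=W_1<1$.
Let $w^+$ be the largest number in $(w,1]$ for which the numbers $d_j=\max(w^+/W_j-1,0)$ have sum at most $1$.
Let $p=(w-w^-)/(w^+-w^-)$.
First $a$ is replaced by $a\vee\gamma$, where $\gamma=\gamma(\ell,a)$.
With probability $p$ the bet is \emph{won}: the weight becomes $w^+$, every $W_j$ becomes $\max(W_j,w^+)$, and $\ell$ decreases by one if it is positive.
Otherwise the weight becomes $w^-$.
Thus the weight is a martingale.
A won bet either reaches weight $1$ or multiplies the weight by at least $1+1/B$.

\begin{claim}\label{cl:bet}
The expected change of $\Psi$ in a bet is at most $-cp\sigma$, where
\[
\sigma=w^+\sum_j\big(d_j-\ln(1+d_j)\big)\geq0 .
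\]
\end{claim}
\begin{proof}
Let $\ell\geq1$. We bound the expected changes of the terms of $\Psi$.
By \eqref{eq:raise} and~\eqref{eq:serve}, the term $K$ contributes at most $p(c-1+\gamma)$.
The term $cw\ell$ contributes $-cpw^+$.
The nonnegative coefficient $1-w/W_j$ grows by $pd_j$ in expectation, and the new $a_j$ is at least $\gamma$.
So the last sum contributes at most $p(1-\gamma)$.
These three bounds add up to $cp(1-w^+)$.
If $\ell=0$, then $\gamma=1$ and all three contributions are nonpositive, so the same bound holds.

Either $\sum_jd_j=1$ or $w^+=1$. Hence, summing over all $j$ with $W_j<w^+$,
\[
1-w^+=(1-w^+)\sum d_j=w^+\sum\int_{W_j}^{w^+}\frac{1-w^+}{s^2}\,ds .
\]
The terms with $g$ contribute $-cpw^+\sum\int_{W_j}^{w^+}(1-s)s^{-2}\,ds$.
The total is at most $-cpw^+\sum\int_{W_j}^{w^+}(w^+-s)s^{-2}\,ds=-cp\sigma$.
\end{proof}

We run the process twice.
Each run starts with $w=\omega$, has bounded length, and stops when $w\in\{0,1\}$.
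So it ends with $w=1$ with probability $\omega$, and the final expectation of $\Psi$ is at least $\omega Y+(1-\omega)X$.

\smallskip
\textbf{First run.}
Start from the state $(B,\zero)$ with all peaks equal to $\omega$, and make bets with fallback $0$.
Initially $\Psi=X+\varepsilon B$. By Claim~\ref{cl:bet},
\begin{equation}\label{eq:run1}
\varepsilon B\geq\omega(Y-X).
\end{equation}

\textbf{Second run.}
Start from the state $(0,\one)$ with all peaks infinite, so that $\Psi=Y$.
Play at most $k$ \emph{rounds}, each starting at weight $\omega$.
A round consists of $k$ arrivals and a bet with fallback $0$.
If this bet is won, bets with fallback $\omega$ follow until the weight is $\omega$ or $1$.
In the $k$-th round all fallbacks are $0$ instead.
The number $N$ of arrivals is at most $k^2\leq B$.

Consider a round other than the $k$-th, and condition on the history before it.
Let $w_1<\ldots<w_r=1$ be the weights reached if all its bets are won.
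Then $w_1=\omega(1+1/k)$, since by induction all peaks from earlier rounds are at least this large.
The $i$-th bet is made and won with probability
\[
\pi_i=\frac{k}{k+1}\cdot\frac{w_1-\omega}{w_i-\omega}=\frac{\omega}{(k+1)(w_i-\omega)} .
\]
Let $\sigma_i$ be the value of $\sigma$ in this bet, where $i<r$, and let $J$ be the number of positive $d_j$.
Their sum is $1$, and $d-\ln(1+d)\geq d^2/4$ on $[0,1]$. So $\sigma_i\geq w_i/(4J)$.
After the bet is won, at least $J$ peaks equal $w_i$, so $w_{i+1}-w_i\leq w_i/J\leq4\sigma_i$.
Therefore
\[
\sum_{i<r}\pi_i\sigma_i\geq\frac{\omega}{4(k+1)}\sum_{i<r}\frac{w_{i+1}-w_i}{w_i-\omega}
\geq\frac{\omega}{4(k+1)}\ln\frac{1-\omega}{w_1-\omega}\geq\frac{\omega\ln k}{4(k+1)} .
\]
The run stops in this round with probability $\frac1{k+1}+\pi_r\leq\frac2{k+1}$.
So the expected number of rounds played among the first $k-1$ is at least
\[
\frac{k+1}2\Big(1-\Big(\frac{k-1}{k+1}\Big)^{k-1}\Big)\geq\frac{k+1}3 .
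\]
By Claim~\ref{cl:bet}, the bets decrease $\Psi$ by at least $c\omega\ln k/12$ in expectation. Hence
\begin{equation}\label{eq:run2}
(1-\omega)(Y-X)+\varepsilon\,\E N\geq\frac{c\,\omega\ln k}{12}.
\end{equation}

From \eqref{eq:run1} and~\eqref{eq:run2} we get
\[
\varepsilon\Big(\frac{1-\omega}\omega B+\E N\Big)\geq\frac{c\,\omega\ln k}{12}>0 .
\]
So $\varepsilon>0$, and $\E N\leq B$ gives $\varepsilon\geq c\,\omega^2\ln k/(12B)$.
Since $12e^2<90$, the proposition follows.
\end{proof}

\subsection{Competitive ratio}
By Proposition~\ref{prop:exists}, the bound of Proposition~\ref{prop:lower} applies to $c=c_B$.
Thus $c_B\geq e/(e-1)+\Omega(\log B/B)$.
Together with~\eqref{eq:upper} and the table in Section~\ref{sec:upper}, this proves Theorem~\ref{thm:ratio}.

\section{Conclusion and remarks}

The deterministic ratio of a multi-queue switch with many ports is determined by a system of inequalities about one queue.
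It is unchanged by service constraints, and by packet values when packets may be sent in any order.
It approaches $e/(e-1)$ at the rate $\log B/B$.
We have characterized $c_B$ but have not found a closed formula.
The constants in our two estimates of the second-order term differ, and for $B\in\{3,4,5\}$ our explicit solutions do not improve the known numerical bounds.

\begin{problem}
Does $\big(c_B-\frac e{e-1}\big)B/\ln B$ converge, and to what limit?
\end{problem}

For CIOQ switches with larger speedup, our proof pays separately for the moves blocked by full output queues.
Giving prices to the output queues as well might reduce this cost.

\begin{problem}
Does the deterministic ratio of CIOQ switches with unit packets tend to $e/(e-1)$ for every speedup, as all buffers grow?
\end{problem}

\end{document}
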